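\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cF}{\mathscr F}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\gI}{\mathfrak I}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gp}{\mathfrak p}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Hlim}{H_{\mathrm{lim}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
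\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spe}{sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Extension of the period map of double EPW-sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complex vector space $V$ of dimension $6$ and a volume form on it. Wedge product then defines a symplectic form $(\,,)$ on $\bw^3V$, and we write $\LG$ for the variety of lagrangian subspaces. The subspaces $\cF_v:=v\wedge\bw^2V$ are the fibers of a lagrangian subbundle $\cF\subset\bw^3V\otimes\cO_{\PP(V)}$. For $A\in\LG$ the degeneracy scheme
\[
Y_A:=\{[v]\in\PP(V)\mid A\cap\cF_v\ne0\}
\]
is either the whole of $\PP(V)$ or a hypersurface of degree $6$, an \emph{EPW-sextic}~\cite{epw}. In the second case it has a natural double cover $X_A$. O'Grady~\cite{og06} proved that for $A$ in a dense open subset $\LG^0\subset\LG$ the cover $X_A$ is a polarized hyperk\"ahler fourfold of $K3^{[2]}$-type. Its primitive second cohomology is a lattice $\Lambda$ of signature $(2,20)$. Its period point lies in $\DD_\Lambda:=\wt O(\Lambda)\backslash\Omega_\Lambda$, where $\Omega_\Lambda\subset\PP(\Lambda_\CC)$ is the period domain and $\wt O(\Lambda)$ is the stable orthogonal group. One obtains rational maps to the Baily--Borel compactification
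\[
\cP\colon\LG\dra\DD^{BB}_\Lambda,\qquad
\gp\colon\gM:=\LG/\!/\PGL(V)\dra\DD^{BB}_\Lambda .
\]

The behaviour of these maps is governed by certain plane curves. Put
\[
\Theta_A:=\{W\in\Gr(3,V)\mid\bw^3W\subset A\},\qquad
\Sigma:=\{A\in\LG\mid\Theta_A\ne\emptyset\}.
\]
If $W\in\Theta_A$ and $[v]\in\PP(W)$, both $A$ and $\cF_v$ contain $\bw^3W$. Hence the symplectic form induces a pairing
\begin{equation}\label{pairing}
(A/\bw^3W)\times(\cF_v/\bw^3W)\lra\CC .
\end{equation}
The zero scheme of its determinant is denoted by $C_{W,A}\subset\PP(W)$, see~\cite[\S3.2]{og16}. Unless it fills the plane it is a sextic curve. Taking double covers of $\PP(W)$ gives a period map
\begin{equation}\label{sextics}
|\cO_{\PP(W)}(6)|\dra\DD_\Phi^{BB},
\end{equation}
where $\DD_\Phi$ is the period space of $K3$ surfaces of degree $2$.

\begin{dfn}
Let $x\in\gM$, and let $A$ be a semistable representative of $x$ whose orbit is closed in the semistable locus.
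\begin{enumerate}
\item $x\in\gM^{ADE}$ if every $C_{W,A}$, for $W\in\Theta_A$, is a sextic with simple singularities.
\item $x\in\gI$ if some $C_{W,A}$, for $W\in\Theta_A$, equals $\PP(W)$ or is a sextic at which~\eqref{sextics} is not regular.
\end{enumerate}
\end{dfn}

The purpose of this paper is to give a short proof of the main theorem of~\cite{og15}.

\begin{thm}[O'Grady]\label{thm:main}
At every point $x\in\gM\setminus\gI$ the map $\gp$ is regular, and its value belongs to $\DD_\Lambda$ if and only if $x\in\gM^{ADE}$.
\end{thm}

This is the counterpart of results of Laza~\cite{la10} and Looijenga~\cite{lo09} on cubic fourfolds. The proof in~\cite{og15}, the only one known to us, has four stages. First $\cP$ is extended outside a subset of codimension $4$ by a local study of $Y_A$. Next the singularities of $X_A$ are determined for generic $A\in\Sigma$ and are resolved in families. Then the periods of the resolution are related to those of $C_{W,A}$ through a finite map of Baily--Borel compactifications. The concluding dimension count needs the bound $\dim\Theta_A\le1$, which rests on the classification in~\cite{og12} and on the GIT analysis in~\cite{og16}. We will use none of these steps. We will prove directly the following stronger statement, in which a single $W$ suffices and nothing is assumed about $\dim\Theta_A$ or the orbit of $A$.

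\begin{thm}\label{thm:one}
Let $A\in\LG$.
\begin{enumerate}
\item If $A\notin\Sigma$, then $\cP$ is regular at $A$ and $\cP(A)\in\DD_\Lambda$.
\item Let $W\in\Theta_A$ and suppose that $C_{W,A}$ is a sextic at which~\eqref{sextics} is regular. Then $\cP$ is regular at $A$. Moreover $\cP(A)\in\DD_\Lambda$ if and only if $C_{W,A}$ has simple singularities.
\end{enumerate}
\end{thm}

Item~(1) goes back to~\cite{og13}; the same argument will give both items. Here is an outline. Section~\ref{sec:prelim} collects standard material. In Section~\ref{sec:eta} we observe that the anti-invariant part of $\cO_{X_A}$ is a quotient of $\Omega^2_{\PP(V)}$, so that the square of the hyperplane class gives a class $\eta\in H^2(\cO_{X_A})$. The double plane $S$ branched over $C_{W,A}$ is a subscheme of $X_A$, and $\eta|_S\neq0$ because the square of the hyperplane class is non-zero on a plane. In Section~\ref{sec:ext} we deduce that $\Gr_F^0H^2(X_A)$ is a line which survives in the limit mixed Hodge structure along every arc through $A$. The limit of the periods is then determined by the specialization map. Since that map is defined over $\QQ$, there are only countably many limits, and Zariski's Main Theorem gives regularity.

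The idea of comparing $X_A$ with the double plane is O'Grady's: he showed in~\cite{og15} that $S$ is the singular locus of $X_A$ for generic $A\in\Sigma$. The description of $\cF$ by differential forms comes from~\cite{epw,og06}. Reading limits of periods from $\Gr^0_F$ of a special fiber goes back to Shah~\cite{sh79} and Steenbrink~\cite{st81}; see~\cite{klsv} for hyperk\"ahler degenerations and~\cite{pa26} for extension of period maps of hypersurfaces. Looijenga and Swierstra~\cite{ls08} control limits in Type~IV domains by extending the periods of invariant classes holomorphically, as we do in Lemma~\ref{lmm:inj}. The point of the present proof is that it suffices to know the singularities of a subscheme on which $\eta$ is non-zero. For $A\in\Sigma$ we never examine the singularities of $X_A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The family of double EPW-sextics}\label{subsec:family}
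We recall the construction of~\cite[\S\S1.1--1.2]{og13}, letting $A$ vary. Let $B\subset\LG$ be a non-empty affine open subset over which the tautological bundle $\cA$ is trivial, and let $B^0:=B\cap\LG^0$. Such subsets cover $\LG$. We work on $\PP(V)\times B$ and omit pull-backs from the notation.

For a local section $x$ of $\bw^3V\otimes\cO$ put $\ov x:=(x,\cdot)|_{\cF}$, a section of $\cF^\vee$. Let
\[
\gamma\colon\cA\lra\cF^\vee,\quad a\mapsto\ov a,\qquad\quad
\zeta:=\coker\gamma=(\bw^3V\otimes\cO)/(\cA+\cF).
\]
Then $\det\gamma$ is a non-zero section of $\cO(6)$, and $\zeta$ is a sheaf on its zero scheme $\cY$. Let $\gamma^c\colon\cF^\vee\to\cA(6)$ be the adjugate of $\gamma$, and put $m(x,y):=(\gamma^c(\ov x),y)$. This is zero if $x\in\cF$ or $y\in\cA$, and it equals $(x,y)\det\gamma$ if $x\in\cA$ or $y\in\cF$. Therefore it induces a map
\[
m\colon\zeta\otimes\zeta\lra\cO_{\cY}(6).
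\]

Let us write $m$ in coordinates near a point $([v],A)$. Choose a lagrangian $L$ transversal to $A$ and to $\cF_v$. Let $a_1,\dots,a_{10}$ be any local frame of $\cA$, and let $l_1,\dots,l_{10}$ be the frame of $L\otimes\cO$ with $(a_i,l_j)=\delta_{ij}$. Then $\cF$ has a local frame
\begin{equation}\label{frame}
e_j=a_j-\sum_iM_{ij}l_i,
\end{equation}
and the matrix $M$ is symmetric because $\cF$ is lagrangian. The $\ov l_i$ form a frame of $\cF^\vee$, and $M$ is the matrix of $\gamma$. Thus the $l_i$ generate $\zeta$, and
\begin{equation}\label{cofactor}
m(l_i,l_j)=u\,M^c_{ij},
\end{equation}
where $M^c$ is the matrix of cofactors and $u$ is a local generator of $\cO(6)$.

For a symmetric matrix $M$ with non-zero determinant over a noetherian domain $R$, the cofactors define a commutative and associative product on $R/(\det M)\oplus\coker M$, see~\cite[Prop.~1.2]{og13}. Hence we may put
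\[
\xi:=\zeta(-3),\qquad \cX:=\Spec(\cO_{\cY}\oplus\xi),
\]
with product $\xi\otimes\xi\to\cO_\cY$ given by $m$. The morphism $\pi\colon\cX\to B$ is projective, and it is smooth over $B^0$. If $Y_A\ne\PP(V)$, its fiber over $A$ is the double EPW-sextic $X_A$. We denote the fiber by $X_A$ also when $Y_A=\PP(V)$; flatness of $\pi$ will not be needed.

We will use one fact about singularities, proved in~\cite[\S2]{og12} and~\cite{og13} (see Items~(1) and~(3) of the introduction to the latter):
\begin{equation}\label{isolated}
\text{if $A\notin\Sigma$, then $Y_A\neq\PP(V)$ and the singular set of $X_A$ is finite.}
\end{equation}

\subsection{Mixed Hodge structures}
We refer to~\cite{ps08}. A rational mixed Hodge structure $H$ has Deligne's bigrading $H_\CC=\bigoplus I^{p,q}(H)$. Morphisms preserve the bigrading, and in particular they are strict for the Hodge filtration $F^\bullet$. In this paper $I^{p,q}=0$ unless $p,q\ge0$, and consequently $I^{q,0}=\ov{I^{0,q}}$. We put
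\[
G(H):=H_\CC/F^1\cong\bigoplus_qI^{0,q}(H).
\]
If $G(H)$ is a line, its \emph{weight} is the unique $w$ such that $I^{0,w}(H)\ne0$.

For a projective scheme $X$ let $G(X):=G(H^2(X;\QQ))$. By~\cite{db81} (see also~\cite[\S7.3]{ps08}) the projection onto $G(X)$ factors, functorially in $X$, as
\begin{equation}\label{factor}
H^2(X;\CC)\lra H^2(\cO_X)\lra G(X).
\end{equation}
For non-reduced $X$ the second arrow is defined by first restricting to $X_{\rm red}$. It is an isomorphism if $X$ is smooth or, more generally, has Du Bois singularities.

\subsection{Double planes}
The following is a restatement of results of Shah.

\begin{prp}\label{prp:shah}
Let $C$ be a plane sextic at which~\eqref{sextics} is regular, and let $S$ be the double plane branched over $C$. Then $H^2(\cO_S)\to G(S)$ is an isomorphism of lines. The weight of $G(S)$ is $2$ if and only if $C$ has simple singularities.
\end{prp}

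\begin{proof}
By~\cite{sh80} the hypothesis means that $C$ is semistable and that its orbit closure does not contain a triple smooth conic. For such $C$ the surface $S$ has insignificant limit singularities, that is, it is semi-log canonical; see~\cite{sh80} and~\cite[\S1.2]{la16}. These singularities are Du Bois~\cite[Cor.~6.32]{ko13}. Since $\omega_S\cong\cO_S$ and $h^0(\cO_S)=1$, the first assertion follows.

Let $\nu\colon\wt S\to S$ be a resolution. The kernel of $H^2(S;\QQ)\to H^2(\wt S;\QQ)$ is the part of weight at most $1$, see~\cite[Prop.~8.2.5]{de74}. Hence $G(S)$ has weight $2$ if and only if $H^2(\cO_S)\to H^2(\cO_{\wt S})$ is non-zero. By duality this says that the trace $\nu_*\omega_{\wt S}\hookrightarrow\omega_S\cong\cO_S$ is non-zero on global sections, i.e.~that it is an isomorphism. By Grauert--Riemenschneider vanishing and duality, the last condition is equivalent to $\cO_S=R\nu_*\cO_{\wt S}$. A double plane is normal with rational singularities exactly when its branch curve has simple singularities, see~\cite[Ch.~III, \S7]{bhpv}.
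\end{proof}

\subsection{Limits of periods}\label{subsec:limits}
An \emph{arc at $A\in B$} is a morphism $\phi\colon(\Gamma,0)\to(B,A)$ from a smooth pointed curve such that $\phi(\Gamma\setminus\{0\})\subset B^0$. We freely replace $\Gamma$ by a finite cover of a neighborhood of $0$. Applying semistable reduction to the closure of the generic fiber of $\cX\times_B\Gamma$, we get a projective semistable family $\cX'\to\Gamma$ and a morphism $\cX'\to\cX\times_B\Gamma$ which is an isomorphism over $\Gamma\setminus\{0\}$.

Let $\Hlim$ be the limit mixed Hodge structure on $H^2(X_{\phi(t)};\QQ)$. A marking identifies its underlying vector space with $\Lambda_\QQ\oplus\QQ$, the last summand being spanned by the polarization. Since $h^{0,2}(X_{\phi(t)})=1$, the space $G(\Hlim)$ is a line. As $\pi$ is proper, a cohomology class on $X_A$ extends over a classical neighborhood of $A$. Restricting the extension to $X_{\phi(t)}$ for small $t\ne 0$ defines the specialization map
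\[
\spe\colon H^2(X_A;\QQ)\lra\Hlim .
\]
It is a morphism of mixed Hodge structures, because it is pull-back to the central fiber of $\cX'$ followed by the specialization map of $\cX'$, see~\cite[Ch.~11]{ps08}.

The set $\DD_\Lambda^{BB}$ is the quotient by $\wt O(\Lambda)$ of a subset of $\PP(\Lambda_\CC)$. This subset consists of $\Omega_\Lambda$, the non-real lines in rational isotropic planes, and the rational isotropic lines. We will use the following standard consequence of the Nilpotent Orbit Theorem~\cite{sc73}; compare~\cite[\S1]{ls08} and~\cite[\S2.3]{la10}.

\begin{prp}\label{prp:limit}
Let $w$ be the weight of $G(\Hlim)$. Then $\lim_{t\to0}\cP(\phi(t))\in\DD_\Lambda^{BB}$ is the class of the line $I^{w,0}(\Hlim)\subset\Lambda_\CC$. It belongs to $\DD_\Lambda$ if and only if $w=2$.
\end{prp}

Explicitly, let $N$ be the logarithm of monodromy. Then $F^2=I^{2,2-w}$, and the nilpotent orbit $e^{zN}F^2$ tends to $N^{2-w}F^2=I^{w,0}$. The cases $w=2,1,0$ are the degenerations of Type I, II, III. In these cases the line $I^{w,0}$ is, respectively, a point of $\Omega_\Lambda$, a non-real line in the isotropic plane $\im N$, and the isotropic line $\im N^2$.

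\subsection{Passage to the quotient}

\begin{lmm}\label{lmm:git}
If $\cP$ is regular at $A$, then $A$ is semistable, $\gp$ is regular at $[A]$, and $\gp([A])=\cP(A)$.
\end{lmm}

\begin{proof}
Embed $\DD_\Lambda^{BB}$ in a projective space. The variety $\LG$ is smooth with Picard group generated by $\cO(1)$. Hence $\cP=[s_0:\dots:s_n]$ for sections $s_i$ of some $\cO(d)$, $d>0$, with no common divisor, and their common zeros form the indeterminacy locus. The tuple $(s_i)$ is unique up to a scalar. Since $\cP$ is invariant and $\SL(V)$ has no non-trivial characters, each $s_i$ is invariant. If $s_i(A)\neq0$, then $A$ is semistable and the $s_j/s_i$ are regular functions on the neighborhood $\{s_i\ne0\}$ of $[A]$ in $\gM$.
\end{proof}

\section{Second cohomology of the structure sheaf}\label{sec:eta}

\subsection{The class $\eta$}
Wedge product gives $\cF_v=\CC v\otimes\bw^2(V/\CC v)$. By the Euler sequence this means that
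\begin{equation}\label{euler}
\cF=(\bw^2T_{\PP(V)})(-3),\qquad \cF^\vee(-3)=\Omega^2_{\PP(V)}.
\end{equation}
Thus the two summands of $\cO_\cX$ have the following resolutions on $\PP(V)\times B$:
\begin{equation}\label{resolutions}
\begin{gathered}
0\lra\cO(-6)\lra\cO\lra\cO_\cY\lra0,\\
0\lra\cO(-3)^{\oplus10}\overset{\gamma}{\lra}\Omega^2_{\PP(V)}\lra\xi\lra0 .
\end{gathered}
\end{equation}
Let $h\in H^1(\Omega^1_{\PP(V)})$ be the hyperplane class. We define
\[
\eta\in H^2(\xi)\subset H^2(\cO_\cX)
\]
to be the image of the generator $h^2$ of $H^2(\PP(V),\Omega^2_{\PP(V)})$.

\begin{lmm}\label{lmm:eta}
The $\cO_B$-module $R^2\pi_*\cO_\cX$ is free with basis $\eta$. If $A\in B$ and $Y_A\ne\PP(V)$, then $\eta|_{X_A}\ne0$ and $H^2(\cO_{X_A}(-1))=0$.
\end{lmm}

\begin{proof}
Line bundles on $\PP^5$ have no cohomology in degrees $2$ and $3$. As $B$ is affine, \eqref{resolutions} gives $H^2(\cO_\cY)=0$ and $H^2(\xi)=H^0(\cO_B)\otimes\CC h^2$. If $Y_A\neq\PP(V)$, both sequences remain exact on $\PP(V)\times\{A\}$. Therefore
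\[
H^2(\cO_{X_A}(k))=H^2(\PP(V),\Omega^2_{\PP(V)}(k))\quad\text{for all }k.
\]
The right-hand side is $\CC h^2$ for $k=0$, and it vanishes for $k=-1$ by Bott's formula.
\end{proof}

\subsection{Restriction to a double plane}

\begin{prp}\label{prp:plane}
Let $A\in B$ and $W\in\Theta_A$, and suppose that $C_{W,A}\ne\PP(W)$. The double cover $S$ of $\PP(W)$ branched over $C_{W,A}$ embeds in $X_A$ as a closed subscheme, and $\eta|_S\neq0$.
\end{prp}

\begin{proof}
Put $P:=\PP(W)\times\{A\}$ and let $\theta$ span $\bw^3W$. Along $P$ the vector $\theta$ lies in both $\cA$ and $\cF$. Hence $P\subset\cY$, and $x\mapsto(\theta,x)$ defines a surjection
\[
r\colon\zeta\lra\cO_P.
\]
Near a point of $P$ take frames as in Subsection~\ref{subsec:family}, with $a_1=\theta$ along $P$. Then $r(l_1)=1$ and $r(l_i)=0$ for $i>1$. Along $P$ we have $e_1=a_1$, so by symmetry
\[
M|_P=\begin{pmatrix}0&0\\0&M'\end{pmatrix},\qquad
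M^c|_P=\begin{pmatrix}\det M'&0\\0&0\end{pmatrix},
\]
where $M'$ has size $9$. By~\eqref{frame} we have $(a_i,e_j)=-M_{ij}$. Thus $-M'$ is the matrix of the pairing~\eqref{pairing}, and $\det M'$ is a local equation of $C_{W,A}$. Equation~\eqref{cofactor} now reads
\[
m(x,y)|_P=g\cdot r(x)\,r(y),\qquad g:=u\det M'.
\]
Since $r$ is surjective, the local sections $g$ glue to an equation $g\in H^0(\cO_P(6))$ of $C_{W,A}$. It follows that restriction to $P$ and the twist of $r$ by $\cO(-3)$ define a surjection of algebras
\[
\cO_\cY\oplus\xi\lra\cO_P\oplus\cO_P(-3)=\cO_S .
\]
This is the required embedding.

The composition $\cF^\vee\to\zeta\to\cO_P$ is, up to sign, evaluation on $\theta$. For $[v]\in\PP(W)$ the line $\CC\theta\subset\cF_v$ is $\CC v\otimes\bw^2(W/\CC v)$. Under~\eqref{euler}, therefore, $\theta$ spans the subbundle $(\bw^2T_P)(-3)$. Consequently the composition
\[
\Omega^2_{\PP(V)}\lra\xi\lra\cO_P(-3)\cong\Omega^2_P
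\]
is restriction of $2$-forms, up to a non-zero constant. Hence $\eta|_S$ is a non-zero multiple of $(h|_P)^2$, which generates $H^2(\Omega_P^2)$.
\end{proof}

\section{Extension of the period map}\label{sec:ext}

\subsection{A criterion for regularity}

\begin{lmm}\label{lmm:inj}
For every $A\in B$ and every arc at $A$, the specialization map induces an injection $G(X_A)\hookrightarrow G(\Hlim)$.
\end{lmm}

\begin{proof}
We use complex coefficients. By strictness $\spe^{-1}(F^1)=F^1+\ker(\spe)$, so it suffices to show that $\ker(\spe)\subset F^1$.

Let $\alpha\in\ker(\spe)$. Extend it to a class $\wt\alpha\in H^2(\pi^{-1}U;\CC)$, where $U$ is a classical neighborhood of $A$. By Lemma~\ref{lmm:eta} and relative GAGA, $\eta$ generates $R^2\pi_*\cO_\cX^{\rm an}$. After shrinking $U$, the image of $\wt\alpha$ in $H^2(\pi^{-1}U,\cO^{\rm an}_\cX)$ is therefore $\psi\eta$ for a holomorphic function $\psi$ on $U$.

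For small $t\ne0$ the restriction of $\wt\alpha$ to $X_{\phi(t)}$ is zero, while that of $\eta$ is not. Hence $\psi(\phi(t))=0$, and by continuity $\psi(A)=0$. Thus $\alpha$ maps to zero in $H^2(\cO_{X_A})$, and $\alpha\in F^1$ by~\eqref{factor}.
\end{proof}

\begin{prp}\label{prp:criterion}
Let $A\in B$ and suppose that $G(X_A)\neq0$. Then $G(X_A)$ is a line and $\cP$ is regular at $A$. Moreover $\cP(A)\in\DD_\Lambda$ if and only if $G(X_A)$ has weight $2$.
\end{prp}

\begin{proof}
By Lemma~\ref{lmm:inj} the map $G(X_A)\to G(\Hlim)$ is an isomorphism of lines for every arc at $A$. Let $w$ be the weight of $G(X_A)$ and put
\[
\ell:=I^{w,0}(H^2(X_A;\QQ)).
\]
Neither $w$ nor the line $\ell$ depends on the arc. Since $\spe$ preserves the bigrading and commutes with conjugation, $G(\Hlim)$ has weight $w$ and $I^{w,0}(\Hlim)=\spe(\ell)$. By Proposition~\ref{prp:limit} the limit of $\cP$ along the arc is the class of $\spe(\ell)$, and it lies in $\DD_\Lambda$ if and only if $w=2$. There are only countably many $\QQ$-linear maps $H^2(X_A;\QQ)\to\Lambda_\QQ\oplus\QQ$. Hence the limits of $\cP$ along all arcs at $A$ form a countable set.

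Let $\wh B\subset B\times\DD_\Lambda^{BB}$ be the closure of the graph of $\cP|_{B^0}$, and let $p\colon\wh B\to B$ be the projection. Each point of $p^{-1}(A)$ lies on an irreducible curve in $\wh B$ which meets $p^{-1}(B^0)$. Normalizing the curve, we see that the point is the limit of $\cP$ along an arc at $A$. Thus the complex algebraic set $p^{-1}(A)$ is countable, and hence finite. Since $p$ is proper and birational and $B$ is smooth, Zariski's Main Theorem shows that $p$ is an isomorphism over a neighborhood of $A$. So $\cP$ is regular at $A$, and $\cP(A)$ is its limit along any arc.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose $B$ containing $A$. In each case we will exhibit a closed subscheme $Z\subset X_A$ such that
\begin{equation}\label{test}
\eta|_Z\ne0\qquad\text{and}\qquad H^2(\cO_Z)\overset{\sim}{\lra}G(Z).
\end{equation}
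In case~(1) let $Z$ be the inverse image of a general hyperplane of $\PP(V)$. It is smooth by~\eqref{isolated} and Bertini's Theorem. By Lemma~\ref{lmm:eta} we have $\eta|_{X_A}\neq0$, and $H^2(\cO_{X_A})\to H^2(\cO_Z)$ is injective. Thus~\eqref{test} holds. In case~(2) let $Z$ be the double plane branched over $C_{W,A}$. Then~\eqref{test} holds by Propositions~\ref{prp:plane} and~\ref{prp:shah}.

By~\eqref{test} and the functoriality of~\eqref{factor}, the restriction map $G(X_A)\to G(Z)$ is non-zero. Proposition~\ref{prp:criterion} shows that $\cP$ is regular at $A$, that $G(X_A)$ is a line of some weight $w$, and that $\cP(A)\in\DD_\Lambda$ if and only if $w=2$. Since restriction preserves the bigrading, $I^{0,w}(H^2(Z;\QQ))\ne0$. In case~(1) the Hodge structure $H^2(Z;\QQ)$ is pure, so $w=2$. In case~(2) the number $w$ is the weight of the line $G(Z)$. By Proposition~\ref{prp:shah} it equals $2$ if and only if $C_{W,A}$ has simple singularities.
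\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\gM\setminus\gI$, and represent it by a lagrangian $A$ with closed orbit in the semistable locus. If $\Theta_A$ is empty, then $x\in\gM^{ADE}$, and by Theorem~\ref{thm:one}(1) the map $\cP$ is regular at $A$ with value in $\DD_\Lambda$. If $\Theta_A$ is not empty, then Theorem~\ref{thm:one}(2) applies to each $W\in\Theta_A$, because $x\notin\gI$. Hence $\cP$ is regular at $A$, and $\cP(A)\in\DD_\Lambda$ if and only if all the curves $C_{W,A}$ have simple singularities, i.e.~$x\in\gM^{ADE}$. In both cases Lemma~\ref{lmm:git} shows that $\gp$ is regular at $x$ and that $\gp(x)=\cP(A)$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{bhpv} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[De74]{de74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

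\bibitem[DB81]{db81} Ph.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[EPW]{epw} D.~Eisenbud, S.~Popescu, C.~Walter, \emph{Lagrangian subbundles and codimension 3 subcanonical subschemes}, Duke Math. J. \textbf{107} (2001), 427--467.

\bibitem[Ko13]{ko13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KLSV]{klsv} J.~Koll\'ar, R.~Laza, G.~Sacc\`a, C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier \textbf{68} (2018), 2837--2882.

\bibitem[La10]{la10} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem[La16]{la16} R.~Laza, \emph{The KSBA compactification for the moduli space of degree two $K3$ pairs}, J. Eur. Math. Soc. \textbf{18} (2016), 225--279; arXiv:1205.3144.

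\bibitem[Lo09]{lo09} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[LS08]{ls08} E.~Looijenga, R.~Swierstra, \emph{On period maps that are open embeddings}, J. Reine Angew. Math. \textbf{617} (2008), 169--192; arXiv:math/0512489.

\bibitem[OG06]{og06} K.~G.~O'Grady, \emph{Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. \textbf{134} (2006), 99--137.

\bibitem[OG12]{og12} K.~G.~O'Grady, \emph{EPW-sextics: taxonomy}, Manuscripta Math. \textbf{138} (2012), 221--272.

\bibitem[OG13]{og13} K.~G.~O'Grady, \emph{Double covers of EPW-sextics}, Michigan Math. J. \textbf{62} (2013), 143--184.

\bibitem[OG15]{og15} K.~G.~O'Grady, \emph{Periods of double EPW-sextics}, Math. Z. \textbf{280} (2015), 485--524; arXiv:1203.6495.

\bibitem[OG16]{og16} K.~G.~O'Grady, \emph{Moduli of double EPW-sextics}, Mem. Amer. Math. Soc. \textbf{240} (2016), no.~1136.

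\bibitem[Pa26]{pa26} S.~G.~Park, \emph{Indeterminacy of period map and Griffiths heights for hypersurfaces}, arXiv:2610.34429.

\bibitem[PS08]{ps08} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Sc73]{sc73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sh79]{sh79} J.~Shah, \emph{Insignificant limit singularities of surfaces and their mixed Hodge structure}, Ann. of Math. \textbf{109} (1979), 497--536.

\bibitem[Sh80]{sh80} J.~Shah, \emph{A complete moduli space for $K3$ surfaces of degree $2$}, Ann. of Math. \textbf{112} (1980), 485--510.

\bibitem[St81]{st81} J.~Steenbrink, \emph{Cohomologically insignificant degenerations}, Compositio Math. \textbf{42} (1981), 315--320.

\end{thebibliography}
\end{document}
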